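\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\stru}[1]{\langle #1\rangle}
\newcommand{\et}{\ \&\ }

\begin{document}

\title{Wild Models of Linear Arithmetic from a Pell Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C62; Secondary 03C45, 11D09}
\keywords{linear arithmetic, Pell equation, ordered modules, NIP}

\begin{abstract}
The $2$-linear arithmetic $\LA_2$ arises from Presburger arithmetic by adding multiplication by two scalars and induction for the enlarged language. Glivick\'y and Pudl\'ak proved that, in a non-standard model of Peano arithmetic, every bounded initial segment of multiplication is $\emptyset$-definable by a bounded formula from the additive structure and two suitable scalars.

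We give a short, self-contained proof of their theorem. The two scalars form a solution of a Pell equation, and the definition is an explicit $\exists\forall$-formula. No theory of continued fractions or of best approximations is needed.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about an expansion of Presburger arithmetic is how much of multiplication it defines. For the linear arithmetics $\LA_k$, which allow multiplication by $k$ fixed elements called scalars, the answer changes between $k=1$ and $k=2$. The theories $\LA_0$ and $\LA_1$ are model complete and NIP (see \cite[Section 1]{GP17} for references). Glivick\'y and Pudl\'ak \cite{GP17} showed that two scalars can already define an infinite initial segment of multiplication, so that $\LA_2$ has neither property.

\medskip

Their proof stores a table of squares, modulo a prime $c$, in the convergents of a fraction $a/b$. To read the table they define the set of convergents, using the characterization of convergents as best approximations. A second construction then simulates the scalars $a,b,c$, on a bounded range, by two new ones. Related later work has the same ingredients. Nguyen and Pak \cite{NP17} store arithmetic progressions in the collinear lattice points on the sail of a continued fraction, and then define the sail. Bogart, Goodrick, Nguyen and Woods \cite{BGNW19} reduce the resulting three scalars to two, both by the method of \cite{GP17} and by a more general one.

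\medskip

In this paper we prove the theorem of Glivick\'y and Pudl\'ak (Theorem \ref{thm:main}) without any of these three steps. Two observations make this possible. First, good approximations need not be recognized. We use a formula which cannot return a wrong product, whatever its witness is, so we only have to exhibit one witness that works. Second, the single equation
\[
b^2-1=ca(a+b)
\]
both supplies these witnesses, through its smaller solutions, and expresses $c$ as a rational function of $a$ and $b$. The third scalar is therefore removed by clearing a denominator. In Section \ref{sect:module} we recall the application to ordered modules.

\medskip

Several ingredients come from earlier work. The idea of reducing approximations of $a/b$ modulo a third scalar is from \cite{GP17}, and our use of collinear lattice points is close to that in \cite{NP17}. The solutions of the Pell equation and their congruences are familiar from the work of J.~Robinson \cite{Rob52} and Matiyasevich \cite[Chapter 2]{Mat93}; our $p_i$ is Matiyasevich's $\alpha_{c+2}(i)$. The comparison of cross products in Proposition \ref{prop:three} is the usual uniqueness argument for rational reconstruction (cf.\ \cite{Wan81}). Everything we use is proved below.

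\section{Preliminaries}

Throughout, $\M$ is a model of Peano arithmetic ($\PA$), and $\M^+=\stru{M,0,1,+,\leq}$ is its additive part. Recursion and induction are carried out inside $\M$. We allow negative elements in calculations, but the variables of formulas range over $M$.

\subsection{Linear arithmetics}
The language of $\LA_k$ consists of $0,1,+,\leq$ and $k$ unary function symbols, the \emph{scalars}. Its axioms are the basic axioms of addition and order, the identities $a(x+1)=ax+a1$ and $a(bx)=b(ax)$ for all scalars $a,b$, and full induction.

For $a,b\in M$, let $\stru{\M^+,a,b}$ be the expansion of $\M^+$ by the functions $x\mapsto ax$ and $x\mapsto bx$. It is a model of $\LA_2$, and likewise $\stru{\M^+,a,b,c}\models\LA_3$. A formula is \emph{$b$-bounded} if each of its quantifiers has the form $\exists x<b1$ or $\forall x<b1$. In these bounds we shorten $b1$ to $b$.

\subsection{A Pell equation}
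Fix $c\in M$ with $c\geq 2$, and define $p_i,q_i$ for $i\in M$ by
\[
p_0=0,\qquad q_0=1,\qquad p_{i+1}=p_i+q_i,\qquad q_{i+1}=q_i+cp_{i+1}.
\]
An immediate induction gives $p_i<q_i<q_{i+1}$ and
\begin{equation}\label{eq:cong}
(p_i,q_i)\equiv(i,1)\pmod c.
\end{equation}

\begin{lem}\label{lem:pell}
For every $i\in M$,
\begin{equation}\label{eq:pell}
q_i^2-1=cp_i(p_i+q_i).
\end{equation}
If $i<n$, then $v=p_nq_i-q_np_i$ satisfies $v>0$ and $cq_iv<q_n$.
\end{lem}

\begin{proof}
Write $(p,q)=(p_i,q_i)$ and $(p',q')=(p_{i+1},q_{i+1})$. Equation \eqref{eq:pell} holds for $i=0$, and it passes from $i$ to $i+1$ because
\[
(q')^2-cp'(p'+q')=q'q-c(p')^2=q^2-cp'(p'-q)=q^2-cp(p+q).
\]
Now let $i<n$ and $(a,b)=(p_n,q_n)$, so that $v=aq-bp$. Applying \eqref{eq:pell} to both pairs, we get
\begin{align*}
b^2-q^2&=q^2(b^2-1)-b^2(q^2-1)\\
&=c\bigl(q^2a(a+b)-b^2p(p+q)\bigr)=cv(aq+bp+bq).
\end{align*}
Since $0<b^2-q^2<b^2$, it follows that $v>0$ and $cvbq<b^2$, that is, $cqv<b$.
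\end{proof}

\section{Wild models of linear arithmetics}

In this section we prove the main theorem of \cite{GP17}.

\begin{thm}[Glivick\'y and Pudl\'ak]\label{thm:main}
For every non-standard $\M\models\PA$ and every $L\in M$, there are $a<b$ in $M$ such that the restriction of the multiplication of $\M$ to $[0,L]^2$ is definable in $\stru{\M^+,a,b}$ by a $b$-bounded formula without parameters.
\end{thm}

In subsection \ref{sect:three} we choose $a,b$ and write a definition that uses an auxiliary scalar $c$. In subsection \ref{sect:two} we eliminate $c$, keeping the same $a$ and $b$.

\subsection{A definition with three scalars}\label{sect:three}
Put
\[
c=L^2+2,\qquad n=L+c,\qquad (a,b)=(p_n,q_n).
\]
Then $0<a<b$, and $L$ is the remainder of $a$ modulo $c$ by \eqref{eq:cong}. Moreover, for every $x\leq L$ there are $u,v>0$ such that
\begin{equation}\label{eq:witness}
v\equiv au\pmod b,\qquad (u,v)\equiv(1,x)\pmod c,\qquad cuv<b.
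\end{equation}
Indeed, take $i=L-x$, $u=q_i$ and $v=aq_i-bp_i$. Modulo $c$ we have $u\equiv1$ and $v\equiv L-i=x$ by \eqref{eq:cong}, and the inequalities are those of Lemma \ref{lem:pell}.

\medskip

The idea of the definition is as follows. Consider the lattice of all $(u,v)$ with $v\equiv au\pmod b$. If a lattice point $P$ is congruent to $(1,x)$ modulo $c$, then $yP$ is congruent to $(y,xy)$. We have no term for $yP$, but we know that it lies in the rectangle with opposite corners $0$ and $cP$. So we ask that \emph{all} lattice points of this rectangle with first residue $y$ have second residue $z$. For any such $P$, this forces $z=xy$. For the $P$ given by \eqref{eq:witness}, the rectangle is so small that its lattice points lie on the diagonal, and the condition is met.

\medskip

Formally, for $m\in\{b,c\}$ let $s=t\bmod m$ abbreviate $s<m1\et(\exists k<b)(t=mk+s)$. This has its usual meaning whenever $t<mb$, which will always be the case. Define
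\[
\rho(u,v,y,z)\colon\quad v=au\bmod b\et y=u\bmod c\et z=v\bmod c,
\]
and let $\mu(x,y,z)$ be the $b$-bounded formula
\begin{align*}
(\exists l,u,v<b)\Bigl[\,& l=a1\bmod c\et x,y\leq l\et cu,cv<b1\et\rho(u,v,1,x)\et\\
&(\forall u',v',z'<b)\bigl(u'\leq cu\et v'\leq cv\et\rho(u',v',y,z')\rightarrow z'=z\bigr)\Bigr].
\end{align*}

\begin{prop}\label{prop:three}
In $\stru{\M^+,a,b,c}$, the formula $\mu(x,y,z)$ holds if and only if $x,y\leq L$ and $z=xy$.
\end{prop}

\begin{proof}
``$\Rightarrow$'': Let $l,u,v$ be witnesses. Then $x,y\leq l=L$, so $y<c$ and $xy<c$. Put $(u',v',z')=(yu,yv,xy)$. We have $u'\leq cu<b$, $v'\leq cv<b$ and $z'<c\leq cu<b$. Multiplying the three congruences in $\rho(u,v,1,x)$ by $y$ gives $\rho(u',v',y,z')$. Hence $z=z'=xy$.

\smallskip
``$\Leftarrow$'': Take $l=L$ and $u,v>0$ as in \eqref{eq:witness}. As $L\leq a<b$ and $cu,cv\leq cuv<b$, the first line of $\mu$ holds. For the second, suppose that $u'\leq cu$, $v'\leq cv$ and $\rho(u',v',y,z')$. Then
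\[
uv'\equiv auu'\equiv u'v\pmod b\qquad\text{and}\qquad 0\leq uv',\,u'v\leq cuv<b,
\]
so $uv'=u'v$. Modulo $c$ this equality reads $z'\equiv xy$. Both sides are less than $c$, hence $z'=xy=z$.
\end{proof}

\subsection{A definition with two scalars}\label{sect:two}
Let $d=a(a+b)>0$. Multiplication by $d$ is given by the term $dt=a(at+bt)$, and $dc=b^2-1$ by \eqref{eq:pell}. Every atomic subformula of $\mu$ that contains $c$ can be written as $t\mathrel{\square}cw+s$, where $\square$ is one of $=,\leq,\geq$ and the terms $t,w,s$ do not contain $c$. Multiplying by $d$, we obtain
\[
t\mathrel{\square}cw+s\quad\Longleftrightarrow\quad dt+w\mathrel{\square}b(bw)+ds.
\]
Replace each such subformula by the right-hand side. This removes $c$ and changes no quantifier, so the result is the required definition in $\stru{\M^+,a,b}$. Theorem \ref{thm:main} is proved.\qed

\begin{rmk}
The resulting formula does not depend on $\M$ or $L$, and its prenex form is $\exists\forall$ because $\rho$ is existential. For non-standard $L$, the midpoint argument of \cite{GP17} shows that no existential formula can replace it. Such a formula would be equivalent to a disjunction of primitive positive ones, and one disjunct would hold of $(x,x,x^2)$ for infinitely many $x\in\N$. Two of these triples, together with their witnesses, would agree coordinatewise modulo $2$. Their midpoint would then satisfy the same disjunct without lying on the parabola. In particular, $\LA_2$ is not model complete.
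\end{rmk}

\section{An ordered module with the independence property}\label{sect:module}

Chernikov and Hils \cite[Question 5.9.1]{CH14} raised the question whether an ordered module must be NIP. For completeness, we recall how the negative answer is deduced in \cite{GP17}.

Take $L$ non-standard and $a,b$ as above. Let $\A$ be $M\cup(-M)$, viewed as a discretely ordered module over its subring $\Z[a,b]$.

\begin{prop}[\cite{GP17}]
The ordered module $\A$ has the independence property.
\end{prop}

\begin{proof}
The set $M$ and the element $1$ are definable from the order of $\A$. By Theorem \ref{thm:main}, so is the graph of multiplication on $[0,L]^2$ once the module operations are added. Thus some formula $\varphi(x,z)$ of $\A$ expresses $x\mid z$ for all standard $x,z>0$. Let $S$ be a finite set of standard primes, and for $J\subseteq S$ let $z_J$ be the product of the members of $J$. For $x\in S$, the formula $\varphi(x,z_J)$ holds exactly when $x\in J$. Hence $\varphi$ shatters arbitrarily large finite sets.
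\end{proof}

\section{Open problems}

The proof leaves two questions unanswered. Can the formula in Theorem \ref{thm:main} be chosen universal? For non-standard $L$, can the scalars be bounded by a standard power of $L$?

\begin{thebibliography}{BGNW19}

\bibitem[BGNW19]{BGNW19}
T.~Bogart, J.~Goodrick, D.~Nguyen, and K.~Woods, \emph{Parametric Presburger arithmetic: complexity of counting and quantifier elimination}, Math. Log. Q. \textbf{65} (2019), 237--250; arXiv:1802.00974.

\bibitem[CH14]{CH14}
A.~Chernikov and M.~Hils, \emph{Valued difference fields and $\mathrm{NTP}_2$}, Israel J. Math. \textbf{204} (2014), 299--327.

\bibitem[GP17]{GP17}
P.~Glivick\'y and P.~Pudl\'ak, \emph{A wild model of linear arithmetic and discretely ordered modules}, Math. Log. Q. \textbf{63} (2017), 501--508; arXiv:1602.03083.

\bibitem[Mat93]{Mat93}
Yu.~V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, Cambridge, MA, 1993.

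\bibitem[NP17]{NP17}
D.~Nguyen and I.~Pak, \emph{Short Presburger arithmetic is hard}, Proc. 58th Annual Symposium on Foundations of Computer Science, IEEE, 2017; arXiv:1708.08179.

\bibitem[Rob52]{Rob52}
J.~Robinson, \emph{Existential definability in arithmetic}, Trans. Amer. Math. Soc. \textbf{72} (1952), 437--449.

\bibitem[Wan81]{Wan81}
P.~S. Wang, \emph{A $p$-adic algorithm for univariate partial fractions}, Proc. SYMSAC '81, ACM, 1981, pp.~212--217.

\end{thebibliography}

\end{document}
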